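\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{|#1|}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}

\begin{document}
\title[Classes of pretty good state transfer]{The largest classes of pretty good state transfer in graphs and Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pretty good state transfer divides the vertices of a graph into equivalence classes. We prove that the maximum size of a class in a graph with $n$ vertices is linear in $n$, and that a Cayley graph can have classes of size $n^{1-o(1)}$. In particular there is no absolute bound for Cayley graphs, which answers a question of Sin. For every finite abelian group we determine exactly which subgroups occur as classes.
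\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a finite simple graph, $A$ its adjacency matrix, and $U(t)=e^{-itA}$ the transition matrix of the quantum walk on $X$. There is {\it pretty good state transfer} (PGST) from a vertex $a$ to a vertex $b$ if
\[
\sup_{t>0}\abs{U(t)_{b,a}}=1 .
\]
This relation, introduced in \cite{G,VZ}, is an equivalence relation, and we call its classes {\it PGST classes}. Within a class, one fixed network can send a state from any site to any other with any required fidelity, the destination being selected by the waiting time alone. Perfect state transfer, where the supremum is attained, cannot do this, since by a theorem of Kay \cite{K} a vertex has at most one partner. With complex edge weights all the vertices may lie in one class \cite{CFG}, but our graphs will always be unweighted and undirected.

How large can a PGST class be? Pal and Bhattacharjya \cite[Example 4.1]{PB} found one of size $4$. Chan and Sin \cite{CS} showed that the size is unbounded, by classifying the cartesian products of paths whose corners lie in one class. In their examples a class of size $2^k$ requires paths associated with at least $k-1$ distinct primes, so in a graph with $n$ vertices these classes have size $n^{O(1/\log\log n)}$. We know of no larger ones in the literature.

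In a Cayley graph on a group $G$ the class of the identity is a subgroup, denoted by $G_{pg}$. It is contained in the subgroup $G_{sc}$ of vertices strongly cospectral with the identity, which was studied by \'Arnad\'ottir and Godsil \cite{AG}. Sin \cite{S} proved that $G_{sc}$ can be arbitrarily large, and asked whether $\abs{G_{pg}}$ has an absolute bound. We shall see that it does not, and that $G_{pg}$ can even have index $\abs G^{o(1)}$.

In \S\ref{general} we put the standard criterion for PGST into a form suited to many vertices at once. In \S\ref{abelian} we treat abelian groups completely (Theorem~\ref{abelianthm}). Apart from one exceptional case, an elementary abelian $2$-subgroup $H$ of an abelian group $G$ occurs as $G_{pg}$ if and only if
\[
\abs{H:H\cap 2^jG}\le 2^{j-1}\qquad\text{for all $j\ge2$.}
\]
It follows that a class in an abelian Cayley graph of order $n$ has at most $2^{\sqrt{2\log_2n}}$ elements.

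Nonabelian groups behave very differently. In \S\ref{classtwo} we construct connected Cayley graphs of order $n$ in which $G_{pg}$ contains a central subgroup of order at least
\[
\frac{n}{2^{\sqrt{2\log_2 n}}\,(\log n)^{O(1)}},
\]
and we show that for central subgroups this is best possible up to the power of $\log n$ (Theorem~\ref{cayleythm}).

In \S\ref{linear} we find the order of magnitude for arbitrary graphs. A class has at most $n/2+1$ elements, and for every large power of two $n$ there is a connected graph with a class of size at least $n/8$ (Theorem~\ref{linearthm}).

The last two constructions follow a common plan. A large group of involutions splits $A$ into blocks. Congruences force the polynomial of each block to have a doubly transitive Galois group, and a random choice then excludes linear relations between the eigenvalues of different blocks.

\section{Pretty good state transfer and Galois modules}\label{general}
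Write $A=\sum_\theta\theta E_\theta$ for the spectral decomposition and $e_a$ for the characteristic vector of a vertex $a$. Let $\Phi_a=\{\theta\mid E_\theta e_a\ne0\}$, and let $L_a$ be the additive group generated by the differences of elements of $\Phi_a$. A vertex $b$ is {\it strongly cospectral} with $a$ if $E_\theta e_b=\pm E_\theta e_a$ for all $\theta$. For $\theta\in\Phi_a$ we then denote the sign by $\sigma_b(\theta)$. We set $\Gamma=\Gal(\overline\Q/\Q)$. If $\chi$ is a character or representation and $S$ is a set of group elements, $\chi(S)$ means $\sum_{s\in S}\chi(s)$.

Our starting point is the following consequence of Kronecker's theorem, from \cite[Theorem 2]{BCGS} and \cite[Lemma 2.2]{KLY}.

\begin{lemma}\label{criterion}
There is PGST from $a$ to $b$ if and only if the two vertices are strongly cospectral and $\prod_{\theta\in\Phi_a}\sigma_b(\theta)^{\ell_\theta}=1$ for all integers $\ell_\theta$ with $\sum\ell_\theta\theta=0$ and $\sum\ell_\theta=0$. \qed
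\end{lemma}

The second condition says precisely that there is a homomorphism
\begin{equation}\label{phi}
\phi_b:L_a\to\{\pm1\},\qquad \phi_b(\theta-\theta')=\sigma_b(\theta)\sigma_b(\theta').
\end{equation}
Its first consequence is a form of Kay's theorem.

\begin{lemma}\label{integers}
Let $C$ be the PGST class of $a$, and put $s_\theta=(\sigma_b(\theta))_{b\in C}$. As $\theta$ runs over the integers in $\Phi_a$, the vector $s_\theta$ takes at most two values.
\end{lemma}
\begin{proof}
The maps $\phi_b$ combine to give a homomorphism $L_a\to\{\pm1\}^C$ taking $\theta-\theta'$ to $s_\theta s_{\theta'}$. The image of the cyclic group $L_a\cap\Z$ has order at most $2$.
\end{proof}

Call a monic polynomial $f\in\Z[x]$ {\it admissible} if it has even degree $d\ge4$, its roots are real and distinct, and $\Gamma$ is doubly transitive on them. Let $W(f)\subseteq\R$ be the $\Q$-span of the differences of the roots. The permutation module on the roots is the sum of the trivial module and a nontrivial absolutely irreducible module of dimension $d-1$. As $W(f)$ is a nonzero quotient of the latter, it is isomorphic to it. In particular, the isomorphism type of the $\Gamma$-module $W(f)$ determines the splitting field of $f$ and the permutation character of $\Gamma$ on the roots.

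Let $H$ be an elementary abelian $2$-group of automorphisms of $X$, and fix a vertex $a$. For each character $\chi$ of $H$ put
\[
v_\chi=\sum_{h\in H}\chi(h)e_{ha},\qquad \Phi_\chi=\{\theta\mid E_\theta v_\chi\ne0\}.
\]
The next lemma is modelled on a result of Kempton, Lippner and Yau \cite{KLY} for a single involution, in which two splitting fields are assumed to meet only in the base field.

\begin{lemma}\label{independent}
Suppose that for each $\chi$ we are given a finite, possibly empty, family of admissible polynomials $f_{\chi,j}$, and that
\begin{enumerate}
\item[(a)] every element of $\Phi_\chi$ is a root of some $f_{\chi,j}$, except that integers are also allowed when $\chi$ is trivial;
\item[(b)] the sum $\sum_{\chi,j}W(f_{\chi,j})$ is direct.
\end{enumerate}
Then the orbit $Ha$ is contained in a PGST class.
\end{lemma}
\begin{proof}
Fix $h\in H$. The sum in (b) has no trivial constituent, so it meets $\Q$ in $0$. The roots of $f=f_{\chi,j}$ have the form $m+w_1,\dots,m+w_d$, where $m\in\Q$ is their mean and the $w_i$ span $W(f)$, subject only to the relation $\sum w_i=0$. Since $d$ is even, there is a $\Q$-linear map $\lambda:\R\to\Q$ with $\lambda(1)=0$ such that, for each of our polynomials, $\lambda(w_i)=0$ if $\chi(h)=1$ and $\lambda(w_i)=(-1)^i$ if $\chi(h)=-1$. Thus $(-1)^{\lambda(\theta)}=\chi(h)$ whenever $\theta\in\Phi_\chi$.

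Now $\abs He_a=\sum_\chi v_\chi$ and $\abs He_{ha}=\sum_\chi\chi(h)v_\chi$. Therefore $ha$ is strongly cospectral with $a$, with $\sigma_{ha}(\theta)=(-1)^{\lambda(\theta)}$, and $(-1)^\lambda$ is the homomorphism required in \eqref{phi}.
\end{proof}

To verify (b) we shall count the polynomials for which it fails, using the following estimate.

\begin{lemma}\label{count}
Let $R$ be a positive integer. A $k$-dimensional $\Q$-subspace of $\overline\Q$ contains at most $(2R+1)^k$ algebraic integers all of whose conjugates have absolute value at most $R$.
\end{lemma}
\begin{proof}
The algebraic integers in the subspace form a group $\Lambda\cong\Z^k$. If two of the numbers being counted are congruent modulo $(2R+1)\Lambda$, their difference divided by $2R+1$ is an algebraic integer whose conjugates all have absolute value less than $1$. So it is zero.
\end{proof}

\section{The subgroup $G_{pg}$ in abelian Cayley graphs}\label{abelian}
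In this section $G$ is a finite abelian group, written additively, and $Z_m$ is a cyclic group of order $m$. We first find two obstructions to a large $G_{pg}$, and then show by a construction that there are no others.

The eigenvalues of $\Cay(G,S)$ are the numbers $\chi(S)$, for the characters $\chi$ of $G$, and $\abs GE_\theta e_h=\sum_{\chi(S)=\theta}\overline{\chi(h)}\chi$. Let $L$ be the group generated by the numbers $\chi(S)-\abs S$. By Lemma~\ref{criterion}, $h\in G_{pg}$ if and only if there is a homomorphism $\phi_h:L\to\{\pm1\}$ with
\begin{equation}\label{abcrit}
\phi_h(\chi(S)-\abs S)=\chi(h)\qquad\text{for all $\chi$}.
\end{equation}
In particular $2G_{pg}=0$. The vector $s_{\chi(S)}$ of Lemma~\ref{integers} is the restriction of $\chi$ to $G_{pg}$.

We need some standard facts about cyclotomic fields (see \cite[\S3]{S}). For $m\ge2$ let $\om_m=\exp(2\pi i/2^m)$ and $F_m=\Q(\om_m+\om_m^{-1})$, so that $F_2=\Q$. Choose $\gamma\in\Gamma$ with $\gamma(\om_m)=\om_m^5$ for all $m$. Its restriction generates $\Gal(F_m/\Q)$, which has order $2^{m-2}$. For $m\ge3$ the element $\tau_m=\gamma^{2^{m-3}}$ negates $\om_m$, and
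\[
F_m=F_{m-1}\oplus M_m,\qquad M_m=\{x\in F_m\mid\tau_m(x)=-x\}.
\]
The space $M_m$ has dimension $2^{m-3}$. So it is one-dimensional over the cyclotomic field $\Q[x]/(x^{2^{m-3}}+1)$, with $x$ acting as $\gamma$.

\subsection{Obstructions}
\begin{lemma}\label{rankbound}
Let $j\ge2$, and let $\mathcal X$ be a group of characters of $G$ such that $\chi(S)\in F_j$ for all $\chi\in\mathcal X$. Then the members of $\mathcal X$ have at most $2^{j-1}$ distinct restrictions to $G_{pg}$.
\end{lemma}
\begin{proof}
Let $L'\subseteq F_j$ be generated by the $\chi(S)-\abs S$ with $\chi\in\mathcal X$. By \eqref{abcrit} there is a homomorphism $\phi$ from $L'$ to the character group of $G_{pg}$ taking $\chi(S)-\abs S$ to the restriction of $\chi$. The character $\gamma\circ\chi$ is a power of $\chi$, and it agrees with $\chi$ on $G_{pg}$, where the values are $\pm1$. Hence $L'$ is $\gamma$-invariant and $\phi\gamma=\phi$.

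Put $L_i=L'\cap F_i$. The group $L_2$ is cyclic, so $\abs{\phi(L_2)}\le2$. For $3\le i\le j$, the quotient $L_i/L_{i-1}$ embeds in $M_i$. It is therefore zero or isomorphic to a fractional ideal of the Dedekind domain $\Z[x]/(x^{2^{i-3}}+1)$. Its quotient $\phi(L_i)/\phi(L_{i-1})$ is annihilated by the maximal ideal $(2,x-1)$, whose residue field is $\F_2$, and so has order at most $2$. Thus $\abs{\phi(L')}\le2^{j-1}$.
\end{proof}

\begin{lemma}\label{exception}
If the Sylow $2$-subgroup $P$ of $G$ is isomorphic to $Z_2\oplus Z_8$, then $\abs{G_{pg}}\le2$.
\end{lemma}
\begin{proof}
Let $q=\abs{G:P}$. If $\chi$ is a character of $P$, the sum of $\chi'(S)$ over its $q$ extensions $\chi'$ is $q\chi(S\cap P)$. So for $h\in G_{pg}$ the number $q(\chi(S\cap P)-\abs{S\cap P})$ lies in $L$, and $\phi_h$ takes it to $\chi(h)^q=\chi(h)$. Thus $x\mapsto\phi_h(qx)$ satisfies \eqref{abcrit} for $\Cay(P,S\cap P)$, and we may assume that $G=P$.

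Write $G=\langle u\rangle\oplus\langle g\rangle$ with $g$ of order $8$, and suppose that $G_{pg}=\langle u,4g\rangle$. The characters with $\chi(4g)=1$ give integer eigenvalues and two different restrictions to $G_{pg}$. By Lemma~\ref{integers}, the two characters with $\chi(g)=\om_3$ and $\chi(u)=\pm1$ must give irrational eigenvalues. These eigenvalues lie in $\Z+(\alpha\pm\beta)\sqrt2$, where
\[
\alpha=1_S(g)-1_S(3g),\qquad \beta=1_S(u+g)-1_S(u+3g).
\]
As $\alpha,\beta\in\{0,\pm1\}$ and $\alpha\ne\pm\beta$, the sum $\alpha+\beta$ is odd. So $S$ contains an odd number of inverse pairs of elements of order $8$.

Define characters by $\psi(u)=1$, $\psi(g)=i$ and $\eta(u)=-1$, $\eta(g)=1$. An inverse pair of order $8$ contributes $-2$ to $\psi(S)-\abs S$, a pair of order $4$ contributes $-4$, and an involution contributes $0$. Hence $\psi(S)-\abs S=2k$ with $k$ odd. Also $\eta(S)-\abs S=2l$ for some integer $l$. Then $\phi_u(2kl)$ equals both $\psi(u)^l=1$ and $\eta(u)^k=-1$, a contradiction.
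\end{proof}

\subsection{Connection sets}
Let $h\in G$ be an involution and let $m\ge3$. A {\it set of level $m$ for $h$} is a set $T=-T$ of elements of order $2^m$ for which there is a nonzero $\alpha\in M_m$ such that
\begin{enumerate}
\item[(i)] $\chi(T)\in4\Z$ whenever $\chi(h)=1$;
\item[(ii)] $\chi(T)$ is a Galois conjugate of $\alpha$ whenever $\chi(h)=-1$.
\end{enumerate}

\begin{lemma}\label{levels}
Let $g\in G$ have order $2^m$ and let $h=2^{m-1}g$. There is a set of level $m$ for $h$ if $m\ge4$, or if $m=3$ and $G$ has a subgroup $Y$ of order $4$ with $h\notin Y$.
\end{lemma}
\begin{proof}
For $m\ge4$ we use the set
\begin{equation}\label{sinset}
T=\{\pm kg\mid k\text{ odd},\ 0<k<2^{m-2}\}
\end{equation}
of \cite[\S3]{S}. The number $\alpha=\sum_k(\om_m^k+\om_m^{-k})$ is positive and is negated by $\tau_m$, which gives (ii). The coset $g+\langle2g\rangle$ is the disjoint union of $T$ and $T+h$. So if $\chi(h)=1$ then $\chi(T)=\frac12\chi(g+\langle2g\rangle)\in\{0,\pm2^{m-2}\}$, which gives (i).

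For $m=3$ let $Y'=(Y\setminus\{0\})\cup\{h\}$ and $T=(g+Y')\cup(-g+Y')$. The union is disjoint because $2g\notin Y+\langle h\rangle$, so
\[
\chi(T)=\bigl(\chi(g)+\chi(-g)\bigr)\bigl(\chi(Y)-1+\chi(h)\bigr).
\]
Since $\chi(Y)\in\{0,4\}$, this lies in $4\Z$ if $\chi(h)=1$ and equals $\pm2\sqrt2$ if $\chi(h)=-1$.
\end{proof}

\begin{lemma}\label{assemble}
Let $h_1,\dots,h_r$ be involutions, let $T_2,\dots,T_r$ be sets of distinct levels for $h_2,\dots,h_r$, and let $S=\{h_1\}\cup T_2\cup\dots\cup T_r$. Then $h_1,\dots,h_r\in G_{pg}$ in $\Cay(G,S)$. If $4$ divides $\abs G$, the same holds in the complementary graph.
\end{lemma}
\begin{proof}
The union is disjoint, since its parts consist of elements of different orders. For each $j$ we shall define a linear functional $\lambda_j$ on $\Q\oplus M_3\oplus M_4\oplus\cdots$ such that $(-1)^{\lambda_j}$ satisfies \eqref{abcrit} for $h_j$.

Let $\lambda_1(1)=\frac12$ and let $\lambda_1$ vanish on every $M_m$. By (i) and (ii), $\lambda_1(\chi(S)-\abs S)$ is an integer congruent to $\frac12(\chi(h_1)-1)$ modulo $2$, as required.

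For $j\ge2$, let $m$ and $\alpha$ be the level and the number associated with $T_j$. The elements $\gamma^i(\alpha)$ with $0\le i<2^{m-3}$ form a basis of $M_m$, and up to sign they are all the conjugates of $\alpha$. Let $\lambda_j$ equal $1$ on this basis and vanish on the other summands. Then $\lambda_j(\chi(S)-\abs S)$ is $0$ if $\chi(h_j)=1$ and $\pm1$ otherwise.

In the complement, $\chi(S)-\abs S$ is replaced by $-(\chi(S)-\abs S)-\abs G$ for nontrivial $\chi$. If $4$ divides $\abs G$ then every $\lambda_j(\abs G)$ is even, so the same functionals work.
\end{proof}

For $j\ge2$ the argument needs only the rationality of $\chi(T)$ in (i), and the set \eqref{sinset} has this property for $m=3$ too. So it also shows that $G_{pg}=G_{sc}$ for the graphs of \cite[\S3]{S}, whose subgroups $G_{pg}$ were left undetermined there.

\begin{theorem}\label{abelianthm}
Let $H$ be a subgroup of a finite abelian group $G$. There is a Cayley graph on $G$ with $G_{pg}=H$ if and only if the following hold.
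\begin{enumerate}
\item[(a)] $2H=0$;
\item[(b)] $\abs{H:H\cap2^jG}\le2^{j-1}$ for all $j\ge2$;
\item[(c)] $\abs H\le2$ if the Sylow $2$-subgroup of $G$ is isomorphic to $Z_2\oplus Z_8$.
\end{enumerate}
If $4$ divides $\abs G$, the graph can be taken to be connected.
\end{theorem}
\begin{proof}
We have seen that (a) and (c) are necessary. For (b), apply Lemma~\ref{rankbound} to the characters of $G/2^jG$, whose restrictions to $H$ are all the characters of $H/(H\cap2^jG)$.

Conversely, assume (a)--(c) and let $\abs H=2^r$. If $r=0$ we can use the edgeless graph or, when $\abs G\ge3$, the complete graph. Let $r\ge1$. The subspaces $H\cap2^jG$, $j\ge2$, form a decreasing chain and have dimension at least $r-j+1$. So, choosing $h_r$ first, we find a basis $h_1,\dots,h_r$ of $H$ and elements $g_j\in G$ with
\begin{equation}\label{basis}
h_j=2^jg_j\qquad(2\le j\le r).
\end{equation}

Suppose that $r=1$ or that $G$ has more than three involutions. In the second case each involution is avoided by some subgroup of order $4$. So Lemma~\ref{levels} provides a set of level $j+1$ for each $h_j$ with $j\ge2$, and Lemma~\ref{assemble} gives a graph with $H\le G_{pg}$. Its eigenvalues lie in $F_{r+1}$, so $G_{pg}=H$ by Lemma~\ref{rankbound}.

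Otherwise $r=2$, the group $H$ contains all the involutions of $G$, and the Sylow $2$-subgroup is $Z_{2^a}\oplus Z_{2^b}$ with $1\le a\le b$ and $b\ge3$. Take $h_1$ and $h_2$ to be the involutions of the two summands. By (c), either $a\ge2$ or $b\ge4$, so there is a set of level $3$ or $4$ for $h_2$. Lemma~\ref{assemble} again gives $G_{pg}=H$.

When $4$ divides $\abs G$ these arguments apply to the complement as well, and one of the two graphs is connected.
\end{proof}

\begin{corollary}
For $r\ge3$, the least order of an abelian Cayley graph with PGST classes of size $2^r$ is $2^{(r^2+3r-2)/2}$. In every abelian Cayley graph of order $n$, the classes have size at most $2^{\sqrt{2\log_2n}}$.
\end{corollary}
\begin{proof}
Let $r\ge1$. As the $h_j$ are independent, the elements $h_1,g_2,\dots,g_r$ in \eqref{basis} generate a subgroup $Z_2\oplus Z_8\oplus Z_{16}\oplus\dots\oplus Z_{2^{r+1}}$, of order $2^{(r^2+3r-2)/2}\ge2^{r^2/2}$. For $r\ge3$, the subgroup generated by the involutions of this group satisfies (a)--(c) in it.
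\end{proof}

\section{Some Cayley graphs in groups of class two}\label{classtwo}
We now allow nonabelian groups, written multiplicatively. After proving an upper bound, we describe groups $P$ that come close to it. We then build connection sets in $P\times K$, where $K$ is a fixed abelian group whose purpose is to imitate edge weights on $P$.

\subsection{A bound for central subgroups}
In any Cayley graph the elements of $G_{pg}$ have order at most $2$, and they are central if $S$ is a union of conjugacy classes (see \cite[\S4]{AG}).

\begin{lemma}\label{central}
In a Cayley graph on a group $G$ of order $n$, let $H\le G_{pg}\cap Z(G)$, and let $2^r$ be the largest power of $2$ dividing $\abs{G:H}$. Then $\abs H\le2^{1+r(r+1)/2}$. Consequently $\abs H<3n\,2^{-\sqrt{2\log_2n}}$.
\end{lemma}
\begin{proof}
A homomorphism $\eta:G\to\{\pm1\}$ is an eigenvector with the integer eigenvalue $\theta=\eta(S)$, and $\eta(h)=\eta^TE_\theta e_h=\sigma_h(\theta)$ for $h\in H$. By Lemma~\ref{integers}, at most two characters of $H$ extend to such homomorphisms.

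Let $P$ be a Sylow $2$-subgroup of $G$. The group $P/H$ has a power-commutator presentation with $r$ generators and $r(r+1)/2$ relators. Lift the generators to $P$, and let $H_0\le H$ be generated by the values of the relators. Then $P/H_0\cong H/H_0\times P/H$, so each character $\chi$ of $H/H_0$ extends to a homomorphism $P\to\{\pm1\}$. Composing with the transfer, we obtain a homomorphism $G\to\{\pm1\}$ whose value on $h\in H$ is $\chi(h)^{\abs{G:P}}=\chi(h)$. Hence $\abs{H:H_0}\le2$, which proves the first bound.

If $\mu=\log_2\abs{G:H}$, it follows that $2\log_2n\le\mu^2+3\mu+2<(\mu+\frac32)^2$. This gives the second bound.
\end{proof}

\subsection{The groups and their representations}
Let $r$ be a large integer, $s=\lceil6\log_2r\rceil$ and $V=\F_2^r$. Let $\mathcal F$ be a space of alternating forms on $V$, maximal subject to containing no nonzero form of rank at most $2s$. A form of rank at most $2s$ is a sum of $s$ exterior products of two linear forms, so there are at most $2^{2sr}$ of them. By maximality, every coset of $\mathcal F$ contains one. This is the Gilbert--Varshamov argument, and it yields
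\begin{equation}\label{dimF}
\dim\mathcal F\ge\tbinom r2-2sr.
\end{equation}
Let $H$ be the dual space of $\mathcal F$. For $v,v'\in V$ define $\beta(v,v')\in H$ by $b\mapsto\sum_{i<j}b_{ij}v_iv'_j$, where $(b_{ij})$ is the matrix of $b\in\mathcal F$. Let $P$ be the set $V\times H$ with the multiplication
\[
(v,h)(v',h')=(v+v',\,h+h'+\beta(v,v')).
\]
Then $P$ is a group of order at most $2^{r^2}$, the subgroup $H$ is central, and $P/H\cong V$. The commutator of elements lying over $v$ and $v'$ is the functional $b\mapsto b(v,v')$.

On each simple component of $\Q P$ the group $H$ acts by a character, corresponding to some $b\in\mathcal F$. The components with $b=0$ are given by homomorphisms $P\to\{\pm1\}$. Let $\mathcal R$ be the set of projections $\rho$ onto the other components. For such a $\rho$, the group $\rho(P)$ has a cyclic centre of index $2^{\operatorname{rank}b}\ge2^{2s+2}$, and $\rho(P)/\{\pm1\}$ is elementary abelian. By the structure theory of extraspecial groups \cite[\S23]{Asch}, $\rho(P)$ is a central product $\mathcal E\circ\Delta$. Here $\mathcal E$ is a central product of $e\ge s$ dihedral groups of order $8$, and $\Delta$ is $\{\pm1\}$, $\{\pm1,\pm i\}$ or the quaternion group.

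We realize $\mathcal E$ as the group of Kronecker products of $e$ signed $2\times2$ permutation matrices, and $\Delta$ as a group of scalars. Let $\mathcal O$ be the $\Z$-span of $\Delta$, which is $\Z$, $\Z[i]$ or $\Z[i,j,k]$. The component is then the algebra of $d\times d$ matrices over $\mathcal O\otimes\Q$, where
\[
d=d_\rho=2^e\ge r^6.
\]
Each $\rho(g)$ has entries in $\mathcal O$, and $\rho(g^{-1})$ is its conjugate transpose. Up to sign, $\mathcal E$ consists of $d^2$ matrices, each symmetric or skew-symmetric. They are orthogonal and of norm $d$ for the form $\tr(x^Ty)$, so they are a basis for the $d\times d$ matrices over $\Z[\frac12]$.

A Hermitian matrix $B$ over $\mathcal O$ is unitarily diagonalizable over $\mathcal O\otimes\R$, with real diagonal entries $\theta_1,\dots,\theta_d$. Put $f_B=\prod(x-\theta_i)$. Then $\sum\theta_i^k=\re\tr B^k$, and the characteristic polynomial of $B$ on the $\Z$-module $\mathcal O^d$ is $f_B$, $f_B^2$ or $f_B^4$. Hence $f_B\in\Z[x]$, and the reduction of $f_B$ modulo a prime $p$ depends only on $B$ modulo $p$.

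\subsection{Prescribing Galois groups}
We use van der Waerden's method of three primes \cite{vdW}. The third prime will also distinguish the representations from one another.

\begin{lemma}\label{targets}
There are symmetric integer matrices $B_\rho$ of size $d_\rho$, for $\rho\in\mathcal R$, with the following properties.
\begin{enumerate}
\item[(a)] The characteristic polynomial of $B_\rho$ is irreducible modulo $3$.
\item[(b)] If $B$ is Hermitian and $B\equiv B_\rho\pmod{105}$, then $f_B$ is admissible, with Galois group $\Sym(d_\rho)$.
\item[(c)] If also $B'$ is Hermitian and $B'\equiv B_{\rho'}\pmod{105}$ with $\rho'\ne\rho$, then $W(f_B)\not\cong W(f_{B'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an odd prime $p$ and any $m\ge1$, there is a symmetric $m\times m$ matrix over $\F_p$ with irreducible characteristic polynomial. Indeed, as the norm is surjective, we can choose $\alpha\in\F_{p^m}^\times$ so that the form $\operatorname{Tr}(\alpha xy)$ has square discriminant. It then has an orthonormal basis, in which multiplication by a generator of the field is symmetric. By taking direct sums and using the Chinese remainder theorem, we can therefore prescribe the degrees of the irreducible factors of the characteristic polynomial of $B_\rho$ modulo $3$, $5$ and $7$.

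Modulo $3$ we take the single degree $d$, and modulo $5$ the degrees $1$ and $d-1$. The set $\{1,3,\dots,2r^2+1\}$ has $2^{r^2}\ge\abs{\mathcal R}$ subsets of odd size, and we assign a different one $I_\rho$ to each $\rho$. Modulo $7$ we take the degree $2$, the members of $I_\rho$, and the degree $d-2-\sum_{i\in I_\rho}i$. The last is odd, and exceeds $2r^2+1$ since $d\ge r^6$.

In each case the degrees are distinct, so $f_B$ is separable modulo $p$ and they are the cycle lengths of a Frobenius element at $p$. The Galois group thus contains a $d$-cycle, a $(d-1)$-cycle and a transposition, which proves (b). In (c), a Frobenius element at $7$ has different cycle types on the two sets of roots. So the permutation characters differ on one of its powers.
\end{proof}

\begin{lemma}\label{weights}
There is a function $w:P\to\{0,1,\dots,104\}$ with $w(g^{-1})=w(g)$, vanishing on at least $\abs H/105$ elements of each coset of $H$, such that
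\[
\sum_{g\in P}w(g)\rho(g)\equiv-B_\rho\pmod{105}\qquad\text{for all $\rho\in\mathcal R$}.
\]
\end{lemma}
\begin{proof}
Each $-B_\rho$ is a $\Z[\frac12]$-linear combination of elements of $\rho(P)$, and the central idempotents of $\Q P$ lie in $\Z[\frac12]P$. So there is a single $x\in\Z[\frac12]P$ with $\rho(x)=-B_\rho$ for all $\rho\in\mathcal R$. We may average $x$ with its image under $g\mapsto g^{-1}$, and we then reduce the coefficients modulo $105$. Each coset of $H$ is closed under inversion, and its sum is annihilated by every $\rho\in\mathcal R$. So on each coset we may subtract the most frequent coefficient.
\end{proof}

The next lemma shows that a random change which respects these congruences is unlikely to produce any given polynomial.

\begin{lemma}\label{random}
Let $\mathcal T$ be a collection of sets $\{g,g^{-1}\}$, one in each coset of $H$, and let $\xi_T$, $T\in\mathcal T$, be independent and uniform in $\{0,1\}$. Let $\rho\in\mathcal R$, let $B\equiv B_\rho\pmod3$ be Hermitian, and let $q$ be a positive multiple of $3$. Put $Y=\sum_T\xi_T\rho(T)$. Then for any polynomial $f$, the probability that $f_{B+qY}=f$ is at most $2^{-d_\rho/2}$.
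\end{lemma}
\begin{proof}
Write $d=d_\rho$, and let $\re Y$ be the entrywise real part of $Y$. The polynomial $f_{B+qY}$ determines the integers
\[
\re\tr(B+qY)^k\equiv\re\tr B^k+qk\tr(B_\rho^{k-1}\re Y)\pmod{3q}.
\]
So it determines $\tr(B_\rho^{k-1}\re Y)$ modulo $3$ for all $k\le d$ prime to $3$.

By Lemma~\ref{targets}(a) the matrices $B_\rho^{k-1}$, $1\le k\le d$, are linearly independent over $\F_3$, and the trace form is nondegenerate on symmetric matrices over $\F_3$. Also, the linear map $\xi\mapsto\re Y$ takes $\F_3^{\mathcal T}$ onto the space of symmetric matrices. This is because for each symmetric $\Sigma\in\mathcal E$ some coset of $H$ has image $\{\pm\Sigma\}$, and the corresponding $\rho(T)$ is $\pm\Sigma$ or $\pm2\Sigma$.

Thus $f_{B+qY}=f$ imposes at least $d/2$ independent affine conditions on $\xi$ over $\F_3$. As in Odlyzko's lemma \cite{O}, at least $d/2$ coordinates of $\xi$ are then determined by the others, and the bound follows.
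\end{proof}

\subsection{The Cayley graphs}
Let $K=(\Z/105\Z)^{105}$, with coordinate subgroups $U_1,\dots,U_{105}$. Let $N_1,\dots,N_c$ be the distinct kernels of the characters of $K$, in nondecreasing order of size, and let $\kappa_j$ be a character with kernel $N_j$. The number $c$ is an absolute constant, each $\abs{N_j}$ is divisible by $105$, and
\begin{equation}\label{triangular}
\kappa_j(N_j)=\abs{N_j},\qquad\kappa_i(N_j)=0\quad\text{for $i<j$}.
\end{equation}

Put $G=P\times K$ and $n=\abs G$. We consider connection sets $S=\{(g,x)\mid x\in S_g\}$ with $S_{g^{-1}}=S_g$, in which
\begin{equation}\label{Sg}
S_g=\bigcup_{i\le w(g)}(U_i\setminus\{0\}),
\end{equation}
except that when $g\ne1$ and $w(g)=0$ we allow $S_g$ to be one of the $N_j$ instead of being empty. For every character $\kappa$ of $K$, the sum $\kappa(S_g)$ is an integer congruent to $-w(g)$ modulo $105$, and it depends on $\kappa$ only through its kernel. Hence the Hermitian matrices
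\[
A_{\rho,j}=\sum_{g\in P}\kappa_j(S_g)\rho(g)
\]
satisfy $A_{\rho,j}\equiv B_\rho\pmod{105}$. Write $f_{\rho,j}$ for $f_{A_{\rho,j}}$.

\begin{lemma}\label{direct}
For large $r$, the set $S$ can be chosen so that the sum $\sum_{\rho,j}W(f_{\rho,j})$ is direct.
\end{lemma}
\begin{proof}
By Lemma~\ref{targets}(c), summands belonging to different $\rho$ lie in different isotypic components. So it suffices to make $\sum_jW(f_{\rho,j})$ direct for each $\rho$.

Since $\abs H$ is large, Lemma~\ref{weights} gives disjoint collections $\mathcal T_1,\dots,\mathcal T_c$ as in Lemma~\ref{random}, involving only elements $g\ne1$ with $w(g)=0$. We start from \eqref{Sg} and modify $S$ in $c$ stages. At stage $j$ we select each $T\in\mathcal T_j$ independently with probability $\frac12$, and put $S_g=N_j$ for the elements $g$ of the selected sets. By \eqref{triangular} this leaves $A_{\rho,i}$ unchanged for $i<j$, and changes $A_{\rho,j}$ as in Lemma~\ref{random}, with $q=\abs{N_j}$. It is enough to show that at each stage some outcome satisfies
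\begin{equation}\label{goal}
W(f_{\rho,j})\cap\mathcal W_\rho=0\quad\text{for all $\rho$},\qquad\text{where }\mathcal W_\rho=\sum_{i<j}W(f_{\rho,i}).
\end{equation}
We then fix such an outcome before passing to the next stage.

Fix $\rho$. For $i<j$ let $\Gamma_i\le\Gamma$ be the stabilizer of one root of $f_{\rho,i}$. Suppose that \eqref{goal} fails for $\rho$ in an outcome with $f_{\rho,j}=f$. As $W(f)$ is irreducible, it lies in $\mathcal W_\rho$ and is isomorphic to some $W(f_{\rho,i})$. So the roots of $f$ lie in $\Q+\mathcal W_\rho$, and $f$ has the same splitting field as $f_{\rho,i}$. For $d>6$ every subgroup of index $d$ in $\Sym(d)$ is a point stabilizer. Therefore $\Gamma_i$ fixes a root of $f$.

By Frobenius reciprocity, the dimension of the fixed space of $\Gamma_i$ in an absolutely irreducible module is the multiplicity of that module in $\Q\oplus W(f_{\rho,i})$, which is at most $1$. So the fixed space of $\Gamma_i$ in $\Q+\mathcal W_\rho$ has dimension at most $c$. The roots of $f$ are eigenvalues of a graph on $n$ vertices, so they have absolute value at most $n$, and any one of them determines $f$. By Lemma~\ref{count} there are at most $c(2n+1)^c$ possibilities for $f$.

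By Lemma~\ref{random}, the probability that \eqref{goal} fails for some $\rho$ is at most
\[
2^{r^2}c\,(2n+1)^c\,2^{-r^6/2}.
\]
As $n\le2^{r^2}\abs K$, this is less than $1$ for large $r$.
\end{proof}

\begin{theorem}\label{cayleythm}
There is an absolute constant $C$ such that, for infinitely many $n$, there is a connected Cayley graph on a nilpotent group $G$ of class two and order $n$ with
\[
\abs{G_{pg}\cap Z(G)}\ge\frac{n}{2^{\sqrt{2\log_2n}}\,(\log n)^{C}}.
\]
In particular its PGST classes have size $n^{1-o(1)}$. On the other hand, every Cayley graph of order $n$ satisfies $\abs{G_{pg}\cap Z(G)}<3n/2^{\sqrt{2\log_2n}}$.
\end{theorem}
\begin{proof}
The last statement is Lemma~\ref{central}. For the first, take $S$ as in Lemma~\ref{direct}. The adjacency matrix acts on $\C G=\C P\otimes\C K$ as multiplication by the sum of the elements of $S$. Consider the subspace on which $H$ acts by a character $\chi$; it contains $v_\chi$. If $\chi$ is trivial, the eigenvalues on this subspace are the integers $\sum_g\kappa_j(S_g)\eta(g)$, for homomorphisms $\eta:P/H\to\{\pm1\}$. Otherwise they are the roots of the $f_{\rho,j}$ for which $H$ acts by $\chi$ in $\rho$. By Lemma~\ref{independent}, $H\le G_{pg}$.

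In the complementary graph the eigenvalues for trivial $\chi$ are still integers. The polynomial $f_{\rho,j}(x)$ is replaced by $f_{\rho,j}(-1-x)$, which is admissible and gives the same space $W$. So $H\le G_{pg}$ there too, and one of the two graphs is connected.

Finally, $\abs{G:H}=2^r\abs K$. By \eqref{dimF} we have $2\log_2n\ge r(r+1-4s)\ge(r-4s)^2$, whence $r\le\sqrt{2\log_2n}+O(\log\log n)$.
\end{proof}

\section{Classes of linear size}\label{linear}
For arbitrary graphs we again begin with an upper bound. We then join eight cubelike graphs in such a way that each character gives rise to a single quartic polynomial.

\begin{lemma}\label{half}
A PGST class $C$ in a graph with $n$ vertices has at most $n/2+1$ elements.
\end{lemma}
\begin{proof}
Fix $a\in C$. The principal submatrix of $E_\theta$ on $C$ is $(E_\theta)_{a,a}s_\theta s_\theta^T$ if $\theta\in\Phi_a$, and is zero otherwise. These submatrices sum to the identity, so there are at least $\abs C$ distinct vectors $s_\theta$. An element $\tau\in\Gamma$ takes $E_\theta$ to $E_{\tau(\theta)}$, so conjugate eigenvalues give the same vector. By Lemma~\ref{integers}, all but at most two of the vectors come from irrational eigenvalues, and hence from at least two eigenvalues each. Thus $n\ge2\abs C-2$.
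\end{proof}

\subsection{The graphs}
Let $H$ be an elementary abelian $2$-group of large order $N$, written additively. Put $I_0=\{0\}$, $I_1=\{1,2,3\}$, $I_2=\{4,6\}$ and $I_3=\{5,7\}$. Given eleven subsets $D_0,\dots,D_3,C_1,\dots,C_7$ of $H\setminus\{0\}$, we define a graph $X$ on $H\times\{0,\dots,7\}$ with two kinds of edges:
\begin{enumerate}
\item[(i)] $(h,k)$ is joined to $(h',k)$ if $k\in I_i$ and $h+h'\in D_i$;
\item[(ii)] $(h,0)$ is joined to $(h',k)$ if $k\ge1$ and $h+h'\in C_k$.
\end{enumerate}
The group $H$ acts on $X$ by translation. We take $a=(0,0)$.

For a character $\chi$ of $H$, let $p_\chi\in\Z^{11}$ be the vector with entries $\mu_i=\chi(D_i)$ and $y_k=\chi(C_k)$. For $i=1,2,3$ put
\[
\beta_i=\sum_{k\in I_i}y_k^2,\qquad u_i=\sum_{k\in I_i}y_k\sum_{h\in H}\chi(h)e_{(h,k)}.
\]
Then $Av_\chi=\mu_0v_\chi+u_1+u_2+u_3$ and $Au_i=\beta_iv_\chi+\mu_iu_i$. So the elements of $\Phi_\chi$ are roots of
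\begin{equation}\label{quartic}
f_\chi(x)=(x-\mu_1)(x-\mu_2)(x-\mu_3)\Bigl(x-\mu_0-\sum_{i=1}^3\frac{\beta_i}{x-\mu_i}\Bigr).
\end{equation}
The roots of $f_\chi$ are eigenvalues of the symmetric $8\times8$ matrix by which $A$ acts on the $\chi$-isotypic subspace. The nonzero entries of this matrix are entries of $p_\chi$.

We shall require that the elements of each of the eleven sets sum to $0$ in $H$, and that modulo $4$
\begin{equation}\label{residues}
(\abs{D_0},\dots,\abs{D_3})\equiv(1,0,2,1),\qquad(\abs{C_1},\dots,\abs{C_7})\equiv(1,1,1,1,1,0,0).
\end{equation}

\begin{lemma}\label{eisenstein}
Under these conditions every $f_\chi$ is admissible, with Galois group $\Alt(4)$ or $\Sym(4)$, and $\mu_1,\mu_2,\mu_3$ are distinct.
\end{lemma}
\begin{proof}
If the elements of a set $S$ sum to $0$, then $\chi$ takes the value $-1$ on an even number of them, so $\chi(S)\equiv\abs S\pmod4$. (This observation goes back to \cite{BGS}.) Hence $(\mu_0,\dots,\mu_3)\equiv(1,0,2,1)$ and $(\beta_1,\beta_2,\beta_3)\equiv(3,1,1)$, and
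\begin{align*}
f_\chi&\equiv x(x-1)^2(x-2)-3(x-1)(x-2)-x(x-1)-x(x-2)\\
&\equiv x^4+2x+2\pmod4 .
\end{align*}
Let $\nu$ be an extension of the $2$-adic valuation to the splitting field, with $\nu(2)=1$. As $f_\chi$ is an Eisenstein polynomial, it is irreducible and a root $\theta$ has $\nu(\theta)=\frac14$. The monic cubic $f_\chi(\theta+x)/x$ has constant term $f_\chi'(\theta)$, of valuation $1$, and its two middle coefficients have valuation at least $1$. So its roots have valuation $\frac13$. The ramification index, and hence the order of the Galois group, is therefore divisible by $12$.
\end{proof}

\subsection{Separating the splitting fields}
\begin{lemma}\label{separate}
For large $N$, the eleven sets can be chosen, nonempty and satisfying the conditions above, so that the $N$ polynomials $f_\chi$ have distinct splitting fields.
\end{lemma}
\begin{proof}
Choose eleven independent, uniformly random subsets of $H\setminus\{0\}$, and correct each of them by a fixed rule, as follows. If the sum of its elements is $h\ne0$, add or remove $h$. Next take three fixed two-dimensional subspaces meeting pairwise in $0$. Forming the symmetric difference with the three nonzero vectors of one of them preserves the sum and changes the size by an odd number. The subset sums of three odd numbers cover all residues modulo $4$, so we can achieve \eqref{residues}. In all, each character sum changes by at most $10$.

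Let $R=\lceil\sqrt N\log N\rceil$. Call the choice {\it typical} if each of the eleven sets $S$ satisfies $\bigl|\abs S-N/2\bigr|\le R$, and $\abs{\chi(S)}\le R$ for all nontrivial $\chi$. By Hoeffding's inequality this has probability $1-o(1)$. The sets in a typical choice are nonempty.

Fix distinct characters $\chi$ and $\psi$, with $\psi$ nontrivial. The two sets of nonzero $h$ with $\chi(h)=1$ and $\psi(h)=\pm1$ each have at least $N/4-1$ elements. Once an uncorrected random set $S$ is known outside them, the pair $(\chi(S),\psi(S))$ determines the sizes of its intersections with them. These sizes are independent binomial variables, each taking any given value with probability $O(N^{-1/2})$. So the pair takes any given value with probability $O(N^{-1})$. The correction multiplies this bound by at most $21^2$. Hence
\begin{equation}\label{atoms}
\text{$(p_\chi,p_\psi)$ takes any given value with probability $O(N^{-11})$.}
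\end{equation}

We now count the values of $(p_\chi,p_\psi)$ that arise from typical choices in which $f_\chi$ and $f_\psi$ have the same splitting field. There are $O(R^{11})$ possibilities for $p_\chi$. Fix one, and a root $\theta$ of $f_\chi$. All subgroups of index $4$ in $\Alt(4)$ or $\Sym(4)$ are conjugate, so $f_\psi$ has a root in $\Q(\theta)$. The roots of $f_\psi$ have absolute value at most $8R$, so by Lemma~\ref{count} there are $O(R^4)$ possibilities for $f_\psi$.

Given $f_\psi$, it remains to recover the entries $\mu_i$ and $y_k$ of $p_\psi$. There are $O(R)$ choices for $\mu_1$. By \eqref{quartic},
\[
f_\psi(\mu_1)=-\beta_1(\mu_1-\mu_2)(\mu_1-\mu_3).
\]
This is a nonzero integer of size $O(R^4)$, so the divisor bound leaves $R^{o(1)}$ choices for $\mu_2$ and $\mu_3$. The values $f_\psi(\mu_i)$ then determine the $\beta_i$, and the coefficient of $x^3$ determines $\mu_0$. An integer of size $O(R^2)$ has at most $R^{o(1)}$ representations as a sum of two squares. So after choosing $y_1$ in $O(R)$ ways we have $R^{o(1)}$ choices for $y_2,\dots,y_7$.

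Altogether there are at most $R^{11+4+1+1+o(1)}=N^{17/2+o(1)}$ values. By \eqref{atoms}, the probability that the choice is typical and that $f_\chi$ and $f_\psi$ have the same splitting field is at most $N^{-5/2+o(1)}$. There are fewer than $N^2$ pairs of characters, so with probability $1-o(1)$ the choice is typical and all the splitting fields are distinct.
\end{proof}

\begin{theorem}\label{linearthm}
For every sufficiently large power of two $n$, there is a connected graph with $n$ vertices having a PGST class of size at least $n/8$. For all sufficiently large $n$, the maximum size $m(n)$ of a PGST class in a graph with $n$ vertices satisfies
\[
\frac n{16}<m(n)\le\frac n2+1 .
\]
\end{theorem}
\begin{proof}
Take the graph $X$ given by Lemma~\ref{separate}, with $n=8N$. The irreducible modules $W(f_\chi)$ are pairwise nonisomorphic, so their sum is direct. By Lemma~\ref{independent}, the $N$ vertices of $H\times\{0\}$ lie in one PGST class, and in particular in one component. Every other vertex has a neighbour among them, since the $C_k$ are nonempty. So $X$ is connected. For general $n$ the lower bound follows by adding isolated vertices, and the upper bound is Lemma~\ref{half}.
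\end{proof}

\section{Concluding remarks}
Cayley graphs are regular, so Theorems~\ref{abelianthm} and \ref{cayleythm} hold unchanged for the quantum walk generated by the Laplacian matrix. In that model, products of paths do not have PGST among all their corners \cite{CS}.

Theorem~\ref{linearthm} places $\limsup m(n)/n$ between $\frac18$ and $\frac12$, and we have not determined its value. The bound of Lemma~\ref{half} is attained by $K_2$ and by $P_2\square P_3$. The upper bound in Theorem~\ref{cayleythm} concerns only the central part of $G_{pg}$, which is the whole of $G_{pg}$ when the connection set is a union of conjugacy classes. The connection sets of \S\ref{classtwo} are not of that kind, and it would be interesting to know how large $G_{pg}$ can be for those that are. Finally, our arguments rest on Kronecker's theorem and give no estimate for the time needed to reach a prescribed fidelity.

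\end{document}
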